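\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stability conditions and cluster tori in type~$A$:\protect\\ the optimal range of $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a quiver of type $A_n$, Allegretti constructed maps $F_\hbar$ from the space of stability conditions to the cluster variety. He showed that $F_\hbar(\sigma)$ lies in the cluster torus attached to the chamber of $\sigma$ for all $\hbar$ in some half disk. We give an explicit lower bound for the radius of this half disk in terms of the imaginary parts of the central charges. For fixed $n$, the bound is optimal up to a constant factor, in every chamber and for all imaginary parts. The least possible ratio of the radius to the smallest imaginary part has order $\sqrt{(\log n)/n}$. Near the walls we determine this least ratio exactly.
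\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chambers and cluster tori}

The subject of this paper is a quantitative comparison between stability conditions and cluster coordinates. Let $\Sigma(A_n)$ be the distinguished component of the stability space of the $\mathrm{CY}_3$ category of type $A_n$, taken modulo spherical twists, and let $\mathcal{X}(A_n)$ be the cluster Poisson variety. A triangulation $T$ of an $(n+3)$-gon labels both an open chamber in $\Sigma(A_n)$ and a torus $\mathcal{X}_T\subset\mathcal{X}(A_n)$.

By~\cite{BS,Ikeda}, a point $\sigma\in\Sigma(A_n)$ can be viewed as a quadratic differential $P(z)dz^{\otimes2}$, where $P$ is a monic polynomial of degree $n+1$ with simple zeros summing to zero. For $\Re\hbar>0$, the equation
\begin{equation}
\label{eqn:ode}
\hbar^2y''(z)=P(z)y(z)
\end{equation}
has a line of subdominant solutions in each of $n+3$ sectors. Allegretti~\cite{A1} showed that these lines define a point $F_\hbar(\sigma)\in\mathcal{X}(A_n)$ and that $F=F_1$ is a local biholomorphism. His Theorem~1.1 relates chambers to tori: if $\sigma$ lies in the chamber of $T$, then for some $\epsilon>0$ one has
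\[
F_\hbar(\sigma)\in\mathcal{X}_T\quad\text{for all $\hbar$ in}\quad\mathbb{H}(\epsilon)=\{\hbar:|\hbar|<\epsilon,\ \Re\hbar>0\}.
\]
We write $\epsilon(\sigma)\in(0,\infty]$ for the largest such $\epsilon$. On $\mathbb{H}(\epsilon(\sigma))$, the cluster coordinates of $F_\hbar(\sigma)$ have neither zeros nor poles.

The construction was later extended to marked bordered surfaces~\cite{AB,A2,A3}, where it gives meromorphic solutions to a version of Bridgeland's Riemann-Hilbert problem~\cite{Bridgeland}. The case $A_2$ is developed in~\cite{BM}, a combinatorial model for the monodromy map appears in~\cite{BR}, and the existence of exact WKB solutions is proved in~\cite{Nikolaev}. Hollands and Neitzke~\cite{HN} observed that bound states give rise to zeros and poles of the analytically continued coordinates. As far as we know, the existing genericity statements, including Theorem~1.1 of~\cite{A3}, do not say how small $\hbar$ must be in terms of the central charge. That is the question we address.

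\subsection{The radius of the half disk}

Let $\sigma$ lie in the chamber of $T$, with central charge $Z$. The simple objects $S_j$ of its heart are indexed by the arcs of $T$, or equivalently by the edges of the tree dual to $T$. We give the edge $j$ the length
\[
h_j=\tfrac12\Im Z(S_j)>0,
\]
which is the width of a horizontal strip of the differential. Let $h_{jk}$ be the length of the shortest path in the tree containing both of the edges $j$ and $k$.

\begin{theorem}
\label{thm:radius}
For every $n$ and every $\sigma$ in a chamber of $\Sigma(A_n)$,
\[
\epsilon(\sigma)\geq10^{-3}\Bigl(\max_j\sum_{k\neq j}\frac{1}{h_jh_{jk}}\Bigr)^{-1/2}.
\]
For $n=1$ this means that $\epsilon(\sigma)=\infty$.
\end{theorem}

The constant does not depend on $n$, and the real parts of the central charges do not appear. To describe the sharpness of the bound, put
\[
\delta=\min_jh_j,\qquad\mu=\min_{j\to k}\sqrt{h_jh_k}.
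\]
The second minimum is over the arrows of the quiver of $T$, that is, over pairs of distinct arcs in a common triangle.

\begin{theorem}
\label{thm:optimal}
There is an absolute constant $C$ such that the following hold for all $n\geq2$.
\begin{enumerate}
\item Fix any chamber and any positive numbers $h_j$. Taking the infimum over the real parts of the $Z(S_j)$, we have
\[
10^{-3}\frac{\mu}{\sqrt n}\leq\inf\epsilon(\sigma)\leq C\mu.
\]
\item Taking the infimum over all $\sigma$ in all chambers, we have
\[
\frac{1}{C\sqrt n}\leq\inf\frac{\epsilon(\sigma)}{\mu(\sigma)}\leq\frac{C}{\sqrt n},
\qquad
\frac1C\sqrt{\frac{\log n}{n}}\leq\inf\frac{\epsilon(\sigma)}{\delta(\sigma)}\leq C\sqrt{\frac{\log n}{n}}.
\]
\end{enumerate}
\end{theorem}

Thus $\mu$ is the correct scale in each rank, and the worst dependence on the rank is also determined. We have not optimized the absolute constants. For one particular tree with prescribed edge lengths, part~1 locates the infimum only to within a factor of order $\sqrt n$.

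\subsection{Walls and sectors}

Close to the walls we can find the best constant. Let $\sys(\sigma)$ be the least distance between two zeros of $P$ in the metric $|P|^{1/2}|dz|$. The ratio $\delta/\sys$ is a scale-invariant measure of the distance from $\sigma$ to the boundary of its chamber. For $n\geq2$, let $q_n\in(0,1)$ be the unique root of
\begin{equation}
\label{eqn:qn}
q\,G_{\lfloor(n+1)/2\rfloor}(q)\,G_{\lceil(n+1)/2\rceil}(q)=1,\qquad\text{where }G_p(q)=\sum_{l=1}^pq^{\lfloor\log_2l\rfloor}.
\end{equation}
Then $q_2=(\sqrt5-1)/2$. Since $G_p(q)\to(1-2q)^{-1}$ for $q<1/2$, the numbers $q_n$ decrease to $1/4$.

\begin{theorem}
\label{thm:wall}
Fix $n\geq2$ and let $\sigma$ range over the chambers of $\Sigma(A_n)$. Then
\[
\liminf_{\delta/\sys\to0}\ \frac{\epsilon(\sigma)}{\min_j\Im Z(S_j)}=\frac{1}{\log(1/q_n)}.
\]
\end{theorem}

The loss for large $n$ in Theorem~\ref{thm:optimal} comes only from $\hbar$ near the imaginary axis, as the following simpler result shows.

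\begin{theorem}
\label{thm:sector}
Let $\sigma$ lie in the chamber of $T$, and let $\theta=\arg\hbar\in(-\pi/2,\pi/2)$. Then $F_\hbar(\sigma)\in\mathcal{X}_T$ whenever
\[
|\hbar|<\frac{2\delta}{\pi}\sqrt{\frac{\cos\theta}{3-\cos\theta}}.
\]
In particular, $F(\sigma)\in\mathcal{X}_T$ if $\Im Z(S_j)>\sqrt2\,\pi$ for all $j$.
\end{theorem}

\subsection{Methods and organization}

We regard \eqref{eqn:ode} as a scattering problem along each horizontal strip, and we make no use of Borel summation. Several tools are borrowed. We control the potential by univalence, as Dumas~\cite{Dumas} does for the Schwarzian of a flat metric. The $L^1$ criterion for the absence of eigenvalues is a weak form of the bound in~\cite{AAD}, and the Liouville transformation is classical~\cite{Olver}. Expressing cross ratios through Wronskians along trajectories follows~\cite{GMN}. Widely separated bumps were used to produce eigenvalues of complex potentials by B\"ogli~\cite{Bogli} and Cuenin~\cite{Cuenin}.

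Section~\ref{sec:quad} contains the flat geometry and Section~\ref{sec:ode} the scattering theory. In Section~\ref{sec:main} we bound the eigenvalues, the key step being a deformation of one period that ends at the harmonic oscillator. In Section~\ref{sec:examples} we construct differentials in which the small effects of many pairs of zeros add up to produce a large eigenvalue, and we study the limit at the walls. Section~\ref{sec:stab} returns to stability conditions and deduces the four theorems.

\section{Quadratic differentials}
\label{sec:quad}

\subsection{Strips and periods}

We consider differentials $\phi=P(z)dz^{\otimes2}$ with $P$ a polynomial of degree $n+1\geq1$. An affine change of $z$ makes $P$ \emph{normalized}, meaning monic with zeros summing to zero. A \emph{natural coordinate} is a branch of $w=\int\sqrt P\,dz$, and the \emph{trajectories} are the curves on which $\Im w$ is constant. We call $\phi$ \emph{saddle-free} if its zeros are simple and no trajectory joins two zeros. We use the following known facts.

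\begin{proposition}[\cite{Strebel}; \cite{BS}, Section~3 and Proposition~4.9; \cite{A1}, Section~2]
\label{prop:strips}
Let $\phi$ be saddle-free and normalized.
\begin{enumerate}
\item The trajectories issuing from the zeros cut $\mathbb{C}$ into $n$ horizontal strips and $n+3$ half planes. Each boundary line of one of these \emph{regions} contains exactly one zero.
\item The trajectories in a region tend to infinity in two of the directions $\arg z\in\frac{2\pi}{n+3}\mathbb{Z}$. In this way the half planes give the sides of an $(n+3)$-gon, and the strips give the arcs of a triangulation $T$, the \emph{WKB triangulation}. Each triangle contains one zero.
\item Let the \emph{period} $\omega_j$ of the strip $j$ be the difference of the values of $w$ at its two zeros, with the sign for which $h_j=\Im\omega_j>0$. For each $T$, the periods give a biholomorphism from the set of normalized differentials with WKB triangulation $T$ onto $\{\Im\omega>0\}^n$.
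\end{enumerate}
\end{proposition}

So the zeros are the vertices of the dual tree and the strips are its edges. We define $h_{jk}$, $\delta$, $\mu$ and $\sys$ as in the introduction, and we put
\[
N_j=\sum_{k\neq j}\frac1{h_{jk}}.
\]

The metric $|P|^{1/2}|dz|$ on $\mathbb{C}$ is complete and flat with cone angles $3\pi$, so it is $\mathrm{CAT}(0)$; see~\cite{BH}, Part~II. Distances will always refer to this metric. Let $\beta$ be a trajectory inside a region, parametrized so that $w(\beta(x))=x$. It is a complete geodesic. For a zero $c$, let $\beta(x_c)$ be the point of $\beta$ nearest to $c$, and let $r_c$ be its distance from $c$. A path from $\beta$ to $c$ crosses every strip lying between them, so $r_c$ is at least the corresponding distance in the dual tree. By~\cite{BH}, Proposition~II.2.4, projection to $\beta$ does not increase distances, and
\begin{equation}
\label{eqn:projection}
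\dist(\beta(x),c)^2\geq r_c^2+(x-x_c)^2.
\end{equation}

\subsection{The Schwarzian potential}

Put $\eta=1/\hbar$. The Liouville transformation $u=P^{1/4}y$ turns \eqref{eqn:ode} into
\begin{equation}
\label{eqn:liouville}
\frac{d^2u}{dw^2}=(\eta^2+V)u,\qquad V=-\frac12\{z,w\}=\frac{P''}{4P^2}-\frac{5P'^2}{16P^3},
\end{equation}
where $\{z,w\}$ is the Schwarzian derivative. Let $d$ denote the distance to the set of zeros.

\begin{lemma}
\label{lem:potential}
We have $|V|\leq3/d^2$. Along a trajectory $\beta$ inside a region,
\[
\frac{1}{d(\beta(x))^2}\leq\sum_c\frac{1}{r_c^2+(x-x_c)^2},\qquad\int_\beta|V|\,dx\leq3\int_\beta\frac{dx}{d^2}\leq3\pi\sum_c\frac1{r_c}.
\]
\end{lemma}

\begin{proof}
Geodesics are unique, so the open ball of radius $d$ about a point is a Euclidean disk, on which $z$ is a univalent function of $w$. The Kraus-Nehari inequality~\cite{Duren} says that a univalent function on a disk of radius $d$ has Schwarzian of modulus at most $6/d^2$ at the center. This proves the first claim. The others follow from \eqref{eqn:projection}.
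\end{proof}

\subsection{Prescribing the positions of the zeros}
\label{sec:positions}

Fix a strip $j$, with a natural coordinate in which it is $\{|\Im w|<h_j/2\}$. Its \emph{midline} $\beta$ is the real axis. Let $b$ be the zero on its upper boundary and $a$ the zero on its lower boundary. Deleting the edge $j$ leaves an \emph{upper tree} rooted at $b$ and a \emph{lower tree} rooted at $a$.

For a zero $c$, let $\Omega_c$ be the strip adjacent to $c$ that leads toward $\beta$. Thus $\Omega_a=\Omega_b$ is the strip $j$. We extend $w$ to all the strips inductively. The boundary line of $\Omega_c$ through $c$ consists of a left ray and a right ray. If another strip is attached along one of these rays, we continue $w$ across that ray, and we call the other zero $c'$ of this strip the \emph{left} or \emph{right child} of $c$ accordingly.

The difference $w(c')-w(c)$ is the period of $\Omega_{c'}$ in the upper tree and minus this period in the lower tree. By Proposition~\ref{prop:strips}, we may therefore choose freely the two binary trees, the widths, and all the numbers $\Re w(c)$.

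\begin{definition}
A zero $c$ is \emph{visible} if, for each ancestor $\hat c$ of $c$, the number $\Re(w(c)-w(\hat c))$ is negative when $c$ is in the left subtree of $\hat c$ and positive when $c$ is in the right subtree. For $L>0$, a child $c'$ of $c$ is \emph{$L$-hidden} if $\Re(w(c')-w(c))$ equals $L$ in the case of a left child, or $-L$ in the case of a right child.
\end{definition}

The \emph{symmetric order} on a binary tree lists each vertex after its left subtree and before its right subtree. If $\Re w$ increases in this order, then all zeros of the tree are visible.

\begin{lemma}
\label{lem:visible}
A visible zero $c$ is joined to $\beta$ by a vertical segment, and $x_c=\Re w(c)$, $r_c=|\Im w(c)|$. An $L$-hidden zero $c'$ has $r_{c'}\geq L$.
\end{lemma}

\begin{proof}
Follow the vertical line from a visible zero $c$ into $\Omega_c$. Visibility says that it passes from each strip to the next through the ray used to continue $w$. It therefore meets $\beta$ at right angles at the point $\Re w(c)$.

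Now let $c'$ be an $L$-hidden child of $c$. Every path from $c'$ to $\beta$ meets the boundary line of $\Omega_c$ through $c$. The segment from $c$ to $c'$ makes an angle greater than $\pi/2$ with both rays of this line. Hence $c$ is the point of the line nearest to $c'$, and $\dist(c,c')\geq L$.
\end{proof}

\subsection{Degeneration into blocks}

\begin{lemma}
\label{lem:blocks}
Let $\phi_\nu$ be a sequence of saddle-free differentials with the same WKB triangulation and with all widths bounded away from zero. Let $\beta_\nu$ be the midline of the strip $j$, and let $V_\nu(x)$ be the potential along it. Suppose there are real numbers $x_1^\nu<\dots<x_m^\nu$ with $x_{l+1}^\nu-x_l^\nu\to\infty$, and a partition of the zeros into nonempty \emph{blocks} $B_1,\dots,B_m$ and a remainder, such that
\begin{enumerate}
\item the zeros in $B_l$ stay at bounded distance from $\beta_\nu(x_l^\nu)$;
\item $r_c\to\infty$ for each zero $c$ in the remainder.
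\end{enumerate}
Then the following holds along a subsequence. In suitable affine coordinates centered at $\beta_\nu(x_l^\nu)$, the $\phi_\nu$ converge to a differential $\phi^l$ whose zeros are simple and are exactly the limits of the zeros in $B_l$. The curves $\beta_\nu(x_l^\nu+\cdot)$ converge to a trajectory $\beta^l$. The geodesic segments joining the zeros in $B_l$ to each other and to $\beta_\nu$ converge, as do their periods. If $V^l$ is the potential along $\beta^l$, then
\begin{equation}
\label{eqn:splitting}
\Bigl\|V_\nu-\sum_{l=1}^mV^l(\cdot-x_l^\nu)\Bigr\|_{L^1}\to0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $z$ so that $\beta_\nu(x_l^\nu)=0$ and $\beta_\nu'(x_l^\nu)=1$. Then $P_\nu(0)=1$, so $P_\nu=\prod_c(1-z/c)$. The functions $\beta_\nu(x_l^\nu+\cdot)$ extend to univalent functions on a fixed strip about the real axis. By Koebe's theorems they form a normal family, and the zeros $c$ stay away from $0$. Pass to a subsequence along which these functions and all the numbers $1/c$ converge. Then $P_\nu$ tends to a polynomial $P^l$ with $P^l(0)=1$, and the limit curve $\beta^l$ is a trajectory of $P^ldz^{\otimes2}$. The Schwarzians converge, so $V_\nu(x_l^\nu+\cdot)\to V^l$ locally uniformly.

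The length elements converge locally uniformly, and $|P^l|$ is bounded below near infinity. Hence flat distances converge, and a sequence of points is bounded in the coordinate $z$ exactly when its flat distance from $0$ is bounded. So the zeros with a finite limit are those in $B_l$. Their limits are distinct because the widths are bounded below. Geodesics in the limit are unique, so the segments converge, and so do the integrals of $\sqrt{P_\nu}\,dz$ along them.

Finally, by Lemma~\ref{lem:potential}, the integral of $|V_\nu|$ outside the intervals $|x-x_l^\nu|\leq X$ is $O(1/X)+o(1)$ for large $X$. Together with locally uniform convergence, this gives \eqref{eqn:splitting}.
\end{proof}

\section{Solutions along a trajectory}
\label{sec:ode}

\subsection{Jost functions and transfer matrices}

Let $V\in L^1(\mathbb{R})$, and let $\eta\neq0$ satisfy $\Re\eta\geq0$. The equation $u''=(\eta^2+V)u$ has unique solutions $f_\pm$ with $f_\pm\sim e^{\mp\eta x}$ as $x\to\pm\infty$. Asymptotic relations of this kind are always meant to include the first derivative. The \emph{Jost function} is
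\[
D(\eta)=\frac{W(f_+,f_-)}{2\eta},\qquad W(f,g)=fg'-f'g.
\]
When $\Re\eta>0$, it vanishes exactly when there is a nonzero bounded solution.

When $\eta=it$ with $t>0$, each solution behaves like $\alpha_\pm e^{itx}+\alpha'_\pm e^{-itx}$ at $\pm\infty$. The \emph{transfer matrix} $M$ sends the column $(\alpha_-,\alpha_-')$ to $(\alpha_+,\alpha_+')$. It depends continuously on $V\in L^1$ and satisfies
\begin{equation}
\label{eqn:M}
\det M=1,\qquad M_{11}=D(it),\qquad M_{22}=D(-it).
\end{equation}

\begin{lemma}
\label{lem:jost}
Put $s=\|V\|_{L^1}/|\eta|$. If $s\leq1/2$, then $D(\eta)\neq0$ and $|\log D(\eta)|\leq s$. Moreover, $D(\eta)$ is a Lipschitz function of $V$ on bounded subsets of $L^1$, uniformly for $\Re\eta\geq0$ with $|\eta|$ bounded below.
\end{lemma}

\begin{proof}
The function $g=e^{-\eta x}f_-$ satisfies
\[
g(x)=1+\int_{-\infty}^x\frac{1-e^{-2\eta(x-x')}}{2\eta}V(x')g(x')\,dx',\qquad D=1+\frac1{2\eta}\int_{\mathbb{R}}Vg\,dx.
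\]
The kernel is bounded by $1/|\eta|$. Iteration gives the Lipschitz property and the bound $|g(x)|\leq\exp(|\eta|^{-1}\int_{-\infty}^x|V|)$. Hence $|D-1|\leq\frac12(e^s-1)$, which is at most $1-e^{-s}$ when $e^s\leq2$.
\end{proof}

\begin{lemma}
\label{lem:product}
Suppose that \eqref{eqn:splitting} holds with $x_{l+1}^\nu-x_l^\nu\to\infty$, and that $\eta_\nu\to\eta\neq0$ with $\Re\eta_\nu\geq0$. Let $D_\nu$ and $D^l$ be the Jost functions of $V_\nu$ and $V^l$.
\begin{enumerate}
\item If $\Re\eta>0$, then $D_\nu(\eta_\nu)\to\prod_lD^l(\eta)$.
\item If $\eta=it$ with $t>0$, and $e^{-2\eta_\nu(x_{l+1}^\nu-x_l^\nu)}\to\lambda_l$, then
\[
D_\nu(\eta_\nu)\to(M^m\Lambda_{m-1}M^{m-1}\cdots\Lambda_1M^1)_{11},\qquad\Lambda_l=\diag(1,\lambda_l),
\]
where $M^l$ is the transfer matrix of $V^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:jost}, we may replace $V_\nu$ by the sum in \eqref{eqn:splitting}. We may also truncate each $V^l$ to $[-X,X]$, at the cost of an error that tends to zero as $X\to\infty$, uniformly in $\nu$. For the truncated potentials, the transfer matrices in the basis $e^{\pm\eta x}$ are defined and continuous for all $\eta\neq0$. Once the supports are disjoint, the Jost function is exactly the displayed matrix entry, evaluated at $\eta_\nu$ and with $\lambda_l=e^{-2\eta_\nu(x_{l+1}^\nu-x_l^\nu)}$. In case~1 these numbers tend to zero. Now let $\nu\to\infty$ and then $X\to\infty$.
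\end{proof}

\subsection{Eigenvalues of a strip}

Let $\phi$ be saddle-free. Lemma~\ref{lem:potential} allows us to apply the above to a trajectory in any region. Since $V\to0$ as $z\to\infty$, a relation $u\sim e^{\pm\eta w}$ at one end of a trajectory propagates along vertical segments of bounded length. It therefore holds on every parallel trajectory with the same end, including those in neighboring regions.

It follows that the Jost function depends only on the region. We write $D_j$ for that of the strip $j$. The Jost function of a half plane is $1$, because $\|V\|_{L^1}\to0$ as the trajectory recedes from the boundary.

\begin{definition}
An \emph{eigenvalue} of the strip $j$ is a zero of $D_j$ with $\Re\eta>0$. We write $R(\phi)$ for the supremum of $|\eta|$ over the eigenvalues of all the strips, with $R(\phi)=0$ if there are none.
\end{definition}

Replacing $\phi$ by $s^2\phi$ with $s>0$ multiplies the periods by $s$ and divides the eigenvalues by $s$. Conjugating the coefficients of $P$ reflects the triangulation, preserves the widths, and conjugates the eigenvalues.

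\begin{lemma}
\label{lem:sibuya}
Let $\Re\eta>0$. The Jost function of a region vanishes at $\eta$ if and only if the subdominant solutions of \eqref{eqn:ode} at its two ends are proportional. For fixed $T$ and $j$, the tuples $(\omega_1,\dots,\omega_n,\eta)$ such that $\eta$ is an eigenvalue of the strip $j$ form the zero set of a holomorphic function.
\end{lemma}

\begin{proof}
Take $P$ normalized. The substitution $\tilde z=\eta^{2/(n+3)}z$ turns \eqref{eqn:ode} into $y''=\tilde Py$ with $\tilde P$ normalized. By~\cite{Sibuya}, Chapter~2, each sector $|\arg\tilde z-\frac{2\pi k}{n+3}|<\frac{\pi}{n+3}$ carries a nonzero solution that is entire in the coefficients of $\tilde P$ and decays exponentially in closed subsectors. This is the subdominant solution.

Since $|\arg\eta|<\pi/2$, a trajectory with limiting direction $\arg z=\frac{2\pi k}{n+3}$ eventually lies in such a subsector. Along it, $P^{1/4}y$ is then a multiple of the solution $f_\pm$ belonging to that end. This proves the first claim. For the second, take the Wronskian of the two subdominant solutions and use Proposition~\ref{prop:strips}.
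\end{proof}

Consider the quadrilateral of $T$ with diagonal $j$, in the notation of Subsection~\ref{sec:positions}. Number its vertices $1,2,3,4$ counterclockwise, starting at the left end of $\beta$. Let $D_{12}$, $D_{23}$, $D_{34}$, $D_{41}$ be the Jost functions of the regions corresponding to its sides.

\begin{lemma}
\label{lem:quadrilateral}
If $\eta$ is an eigenvalue of the strip $j$, then $D_{12}D_{34}+e^{2\eta\omega_j}D_{23}D_{41}=0$ at $\eta$.
\end{lemma}

\begin{proof}
Form a loop from trajectories in the four regions, joined near infinity by vertical segments. It encloses the zeros $a$ and $b$ and no others. Starting at vertex $1$, continue $w$ and $P^{1/4}=(dw/dz)^{1/2}$ around the loop. They return as $w-2\omega_j$ and $-P^{1/4}$.

At the successive vertices, $\Re w$ tends alternately to $-\infty$ and $+\infty$. For $l=1,\dots,5$, let $Y_l$ be the solution of \eqref{eqn:ode} with $Y_l\sim P^{-1/4}\exp((-1)^{l+1}\eta w)$ at the $l$th vertex visited. Writing $W_{kl}=W(Y_k,Y_l)$, we have
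\[
W_{12}=-2\eta D_{12},\quad W_{23}=2\eta D_{23},\quad W_{34}=-2\eta D_{34},\quad W_{45}=2\eta D_{41}.
\]
Also $Y_5=-e^{-2\eta\omega_j}Y_1$, so $W_{14}=e^{2\eta\omega_j}W_{45}$. At an eigenvalue $W_{13}=0$, and the claim follows from the Pl\"ucker relation $W_{13}W_{24}=W_{12}W_{34}+W_{14}W_{23}$.
\end{proof}

\subsection{Polynomials of degree one and two}

For $|\arg s|<\pi$, define
\[
J(s)=\frac{\sqrt{2\pi}\,s^se^{-s}}{\Gamma(s+\frac12)}.
\]
This function has no zeros, and Stirling's formula gives
\begin{equation}
\label{eqn:stirling}
\log J(s)=\frac1{24s}+O(|s|^{-3})\qquad(s\to\infty,\ |\arg s|\leq3\pi/4).
\end{equation}
It is continuous on the closed right half plane, with $|J(i\tau)|^2=1+e^{-2\pi|\tau|}$ for real $\tau$. By the minimum principle, $\log|J|>0$ there. Combining this with \eqref{eqn:stirling}, we obtain a constant $0<c_0<1$ such that
\begin{equation}
\label{eqn:Jlower}
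\log|J((1+i)x)|\geq c_0\min(1,1/x)\qquad\text{for all }x>0.
\end{equation}

The next formula is classical. Gamma functions arise in the same way in the $A_1$ case of~\cite{Bridgeland}.

\begin{lemma}
\label{lem:weber}
If $n=1$ and the strip has period $\omega$, then its Jost function is $J(\eta\omega/\pi i)$.
\end{lemma}

\begin{proof}
We may take $P=z^2+\alpha$ with $\Re\alpha>0$ and $\omega=\pi i\alpha/2$. By analytic continuation and continuity, it suffices to treat $\alpha,\eta>0$. Put $s=\eta\alpha/2$ and $\xi=\sqrt{2\eta}\,z$. With $w(0)=0$, we have
\[
\eta w=\xi^2/4+s/2+s\log(\xi/\sqrt s)+o(1)\qquad(z\to+\infty).
\]
The parabolic cylinder function satisfies $U(s,\xi)\sim\xi^{-s-1/2}e^{-\xi^2/4}$, so
\[
P^{-1/4}f_\pm=(2\eta)^{1/4}(s/e)^{s/2}U(s,\pm\xi).
\]
The Wronskian of $U(s,\xi)$ and $U(s,-\xi)$ with respect to $\xi$ is $\sqrt{2\pi}/\Gamma(s+\frac12)$; see~\cite{DLMF}, Chapter~12. Hence $D=J(s)$.
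\end{proof}

\begin{lemma}
\label{lem:triangle}
Let $\phi$ be saddle-free, and let $\beta=\{\Im w=0\}$ lie in a half plane $\{\Im w<r\}$ with boundary zero $b$. Suppose the region attached along the right ray at $b$ is a half plane, and let $D$ be the Jost function of the region attached along the left ray. Then the transfer matrix along $\beta$ at $\eta=it$ is
\[
\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix},\qquad|\kappa|=e^{-2tr}|D(it)|.
\]
In particular, let $P$ be linear, with its zero at distance $r$ from $\beta$. Then $M$ is unipotent with an off-diagonal entry of modulus $e^{-2tr}$. It is lower triangular if the zero is above $\beta$ and upper triangular if the zero is below.
\end{lemma}

\begin{proof}
Consider first a region that is an upper half plane. Suppose a solution behaves like $e^{itw}$ at one end and like $\alpha e^{itw}+\alpha'e^{-itw}$ at the other. Then $(\alpha,\alpha'e^{2ty})$ is the first column of the transfer matrix along $\Im w=y$, or of its inverse. This matrix tends to the identity as $y\to\infty$, so $\alpha=1$ and $\alpha'=0$. The same argument applies to $e^{-itw}$ in a lower half plane. Since $\det M=1$, the matrix along $\beta$ has the stated shape.

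A real translation of $w$ does not change $|\kappa|$, so assume $w(b)=ir$. Let $f$ and $g$ be the solutions behaving like $e^{itw}$ at the left and right ends of $\beta$, respectively. Then $|W(f,g)|=2t|\kappa|$.

Continue $w$ across the left and right rays into the regions $\Omega_-$ and $\Omega_+$. By the first paragraph, $g\sim e^{itw}$ at both ends of $\Omega_+$. The two regions are glued along the third ray at $b$ by $w\mapsto2ir-w$. So at the right end of $\Omega_-$ we have $g\sim e^{-2tr}e^{-itw}$, up to a fourth root of unity. At the left end of $\Omega_-$ we have $f\sim e^{itw}$. Therefore $|W(f,g)|=2te^{-2tr}|D(it)|$, as required.

If $P$ is linear, all three regions are half planes, so $D=1$. The case of a zero below $\beta$ follows by the change $w\mapsto-w$, which inverts $M$ and exchanges the two basis vectors.
\end{proof}

\section{The main estimate}
\label{sec:main}

Throughout this section we fix a strip $j$ of a saddle-free differential and write $h=h_j$, $N=N_j$.

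\subsection{Two preliminary bounds}

\begin{proposition}
\label{prop:sector}
An eigenvalue $\eta$ with argument $\theta$ satisfies
\[
|\eta|^2\leq\frac{\pi^2}{4h^2}\cdot\frac{3-\cos\theta}{\cos\theta}.
\]
\end{proposition}

\begin{proof}
Put $\gamma=\pi^2/4h^2$. For real $x$, the function $\zeta=\tanh(\pi(w-x)/2h)$ maps the strip onto the unit disk, with $\zeta'(x)^2=\gamma$ and $\{\zeta,w\}=-2\gamma$. The chain rule and the Kraus-Nehari inequality give $|V(x)-\gamma|\leq3\gamma$. An eigenfunction $u$ on the midline with $\int|u|^2=1$ satisfies
\[
\int|u'|^2+\eta^2+\gamma=-\int(V-\gamma)|u|^2.
\]
Multiplying by $e^{-i\theta}$ and taking real parts gives $(|\eta|^2+\gamma)\cos\theta\leq3\gamma$.
\end{proof}

To obtain a bound that is uniform in $\theta$, we bend the midline so as to absorb $V$ into the leading term.

\begin{proposition}
\label{prop:high}
An eigenvalue satisfies $|\eta|^2<10^4(h^{-2}+N/h)$.
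\end{proposition}

\begin{proof}
Rescale so that $h=1$, and suppose that $|\eta|^2\geq10^4(1+N)$. Write $d=d(x)\geq1/2$ for the distance from the point $x$ of the midline to the zeros. We have $r_a=r_b=1/2$. Every other zero $c$ is the far end of a unique edge $k\neq j$, and $r_c\geq h_{jk}/2$. Lemma~\ref{lem:potential} gives $\int d^{-2}dx\leq\pi(4+2N)$. Hence the function $g(x)=(|\eta|d(x))^{-2}$ satisfies
\[
g\leq4\cdot10^{-4},\qquad\int g\,dx\leq4\pi\cdot10^{-4}.
\]

On the flat disk of radius $d/2$ about $x$ we have $|V|\leq12/d^2$. Put $Q=1+V/\eta^2$. At a point $w=x+iy$ with $|y|\leq1/8$, Cauchy's estimates on the disk of radius $d/4$ give
\[
|Q-1|\leq12g(x),\qquad|Q'|\leq96g(x),\qquad|Q''|\leq1536g(x).
\]
Define $y(x)$ by $y(0)=0$ and $y'=-\tan(\frac12\arg Q(x+iy))$. As long as $|y|\leq1/8$ we have $|y'|\leq12g$. Since $12\int g<1/8$, the solution exists for all real $x$ and satisfies $|y|<1/8$.

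Along the curve $w=x+iy(x)$, the function $\xi=\int_0^w\sqrt Q\,dw$ is real, with $0.99\leq d\xi/dx\leq1.01$. A second Liouville transformation $v=Q^{1/4}u$ turns \eqref{eqn:liouville} into
\[
\frac{d^2v}{d\xi^2}=(\eta^2+\widetilde V)v,\qquad\widetilde V=\frac{Q''}{4Q^2}-\frac{5Q'^2}{16Q^3},\qquad\xi\in\mathbb{R}.
\]
Here $|\widetilde V|\leq1.02(384g+2880g^2)\leq400g$, so $\|\widetilde V\|_{L^1}<1<|\eta|/2$. By Lemma~\ref{lem:jost}, this equation has no nonzero bounded solution.

If $\eta$ were an eigenvalue, there would be a nonzero solution $u$ with $u$ and $u'$ bounded on the midline. Since $V$ is bounded for $|\Im w|\leq1/8$, the solution $u$ would be bounded there as well. Then $v$ would be bounded, a contradiction.
\end{proof}

\subsection{Deformation to the harmonic oscillator}

The term $h^{-2}$ in Proposition~\ref{prop:high} comes from the two zeros on the boundary of the strip, and it dominates when the strip is thin. We now remove it.

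\begin{theorem}
\label{thm:main}
Every eigenvalue of the strip $j$ satisfies $|\eta|^2<10^6N/h$.
\end{theorem}

\begin{proof}
If $n=1$, there are no eigenvalues by Lemma~\ref{lem:weber}. Let $n\geq2$, so that $N>0$, and suppose $\eta_0$ is an eigenvalue with $|\eta_0|^2\geq10^6N/h$. Proposition~\ref{prop:high} gives $|\eta_0|^2<10^4h^{-2}+|\eta_0|^2/100$, so $|\eta_0|h<101$. It follows that
\[
Nh<1/50,\qquad N/|\eta_0|<10^{-3}.
\]
For $k\neq j$, put $h_k'=h_{jk}-h$. Since $h_{jk}\geq1/N>50h$, we have $\sum_k1/h_k'\leq1.03N$.

Now let the period of the strip $j$ be a variable $\omega$ in the upper half plane, keeping the other periods fixed. The symbols $h$, $N$ and $h_k'$ retain their original values. Let $E$ be the set of pairs $(\omega,\eta)$ for which $\eta$ is an eigenvalue of the strip $j$.

\emph{Step 1: Locating $E$.} Let $k$ be a strip adjacent to $j$. Whatever the value of $\omega$, the midline of $k$ has distance at least $h_k'/2$ from $a$ and $b$. For each $l\neq j$, it has distance at least $h_l'/2$ from the end of the edge $l$ farther from $j$. By Lemma~\ref{lem:potential}, the potential along this midline satisfies
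\[
\|V\|_{L^1}\leq3\pi\Bigl(\frac4{h_k'}+\sum_{l\neq j}\frac2{h_l'}\Bigr)\leq60N.
\]
So for $|\eta|\geq|\eta_0|$, each of the four Jost functions in Lemma~\ref{lem:quadrilateral} satisfies $|\log D|\leq60N/|\eta|$, by Lemma~\ref{lem:jost}. For a half plane this is trivial. Consequently, if $(\omega,\eta)\in E$ and $|\eta|\geq|\eta_0|$, then
\begin{equation}
\label{eqn:quantization}
|\omega-o_m(\eta)|\leq\frac{120N}{|\eta|^2}\quad\text{for some }m\in\mathbb{Z},\qquad\text{where }o_m(\eta)=\frac{\pi i(m+\frac12)}{\eta}.
\end{equation}

\emph{Step 2: Moving the eigenvalue.} Fix the integer $m$ given by \eqref{eqn:quantization} for the original pair $(\omega_j,\eta_0)$. Let $\Delta(\eta)$ be the closed disk with center $o_m(\eta)$ and radius $200N/|\eta|^2$. Consecutive centers are $\pi/|\eta|>320N/|\eta|^2$ apart. So by \eqref{eqn:quantization}, no pair $(\omega,\eta)\in E$ with $|\eta|\geq|\eta_0|$ has $\omega\in\partial\Delta(\eta)$. Also
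\[
\Im o_m(\eta_0)\geq h-\frac{120N}{|\eta_0|^2}>\frac{200N}{|\eta_0|^2}.
\]
Thus $\Delta(\eta_0)$ lies in the upper half plane, and $m\geq0$ because $\Re\eta_0>0$.

Move $\eta$ along a circular arc in the right half plane from $\eta_0$ to $|\eta_0|$, and then along the real axis to $+\infty$. The quantity $|\eta|^2\Im o_m(\eta)=\pi(m+\frac12)\Re\eta$ increases, so $\Delta(\eta)$ stays in the upper half plane. By Lemma~\ref{lem:sibuya} and the argument principle, the number of $\omega\in\Delta(\eta)$ with $(\omega,\eta)\in E$, counted with multiplicity, is constant along the path. It is positive at $\eta_0$. Hence for every large real $\eta$ there is such a point $\omega(\eta)$.

\emph{Step 3: The limit.} Multiply the differential with period $\omega(\eta)$ by $\eta^2$. The strip $j$ of the resulting differential has eigenvalue $1$ and period $\eta\,\omega(\eta)\to\pi i(m+\frac12)$. All the other widths tend to infinity. Apply Lemma~\ref{lem:blocks} with the single block $\{a,b\}$. Lemmas~\ref{lem:product} and~\ref{lem:weber} then give $J(m+\frac12)=0$, which is impossible for $m\geq0$.
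\end{proof}

\section{Differentials with large eigenvalues}
\label{sec:examples}

\subsection{A criterion}

\begin{lemma}
\label{lem:criterion}
Let $t>0$ and $L=\nu\pi/t$. Suppose $\phi_\nu$ is as in Lemma~\ref{lem:blocks}, with $m\geq2$ and $x_{l+1}^\nu-x_l^\nu=L$ for all $l$. If the transfer matrices of the blocks at $it$ satisfy
\[
|M^m_{12}M^1_{21}|\prod_{1<l<m}|M^l_{22}|>\prod_{l=1}^m|M^l_{11}|>0,
\]
then $R(\phi_\nu)\geq t/2$ for some $\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}, along a subsequence $D_\nu(it+\zeta/L)\to\Phi(e^{-2\zeta})$ locally uniformly in $\Re\zeta>0$, where
\[
\Phi(\lambda)=(M^m\Lambda M^{m-1}\cdots\Lambda M^1)_{11},\qquad\Lambda=\diag(1,\lambda).
\]
The two products in the hypothesis are the moduli of the leading and constant coefficients of this polynomial. So $\Phi$ has a root with $0<|\lambda|<1$. By Hurwitz's theorem, the $\phi_\nu$ have eigenvalues tending to $it$.
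\end{proof}

\subsection{Two adjacent strips}

\begin{proposition}
\label{prop:adjacent}
Let $n\geq2$. For any triangulation and any widths, the real parts of the periods can be chosen so that $R(\phi)\geq c_0/(6\mu)$.
\end{proposition}

\begin{proof}
Choose adjacent strips $j$, $k$ with $h_jh_k=\mu^2$ and $h_j\leq h_k$, and use the notation of Subsection~\ref{sec:positions} for $j$. After changing the sign of $w$ and conjugating if necessary, we may assume that $k$ joins $b$ to its left child $b'$. Put $t=c_0/(3\mu)$ and $L=\nu\pi/t$. Set
\[
\Re w(b)=0,\qquad\omega_k=(1+i)h_k,\qquad\Re w(a)=L,
\]
and make every other zero $L$-hidden. By Lemma~\ref{lem:visible}, we can apply Lemma~\ref{lem:blocks} with blocks $\{b,b'\}$ and $\{a\}$.

The first limit is quadratic. Its only strip has period $\omega_k$ and is attached along the left ray at $b$. The second limit is linear. By Lemmas~\ref{lem:weber} and~\ref{lem:triangle},
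\[
M^1_{11}=M^2_{11}=1,\qquad|M^2_{12}M^1_{21}|=e^{-2th_j}|J((1+i)x)|,\qquad x=th_k/\pi.
\]
Now $2th_j\leq2c_0/3$ and $2th_j=2c_0^2/(9\pi x)$, so $2th_j<c_0\min(1,1/x)$. By \eqref{eqn:Jlower}, Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Many pairs of zeros}

\begin{proposition}
\label{prop:ladder}
Put $p=\lfloor(n-1)/2\rfloor$ and $K=\log_2(2p)$. For all sufficiently large $n$, there is a saddle-free differential with $\delta=1$ and $R\geq\frac1{20}\sqrt{p/K}$, and another with $\mu=1$ and $R\geq\frac1{20}\sqrt p$.
\end{proposition}

\begin{proof}
Start with a strip $j$ of width $h\leq1$. Give $b$ a right child and $a$ a left child, each through a strip of width $K$. Make each of these children the root of a binary tree with $p$ vertices and depth at most $\log_2p$, all of whose edges have width $1$. This uses $2p+1$ strips. If $n$ is even, also give $b$ a left child through a strip of width $K$.

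List the vertices of the two trees of size $p$ in symmetric order as $b_1,\dots,b_p$ and $a_1,\dots,a_p$. The numbers $H_l=\Im(w(b_l)-w(a_l))$ satisfy $2K\leq H_l\leq4K$. Put
\[
t=\frac1{10}\sqrt{\frac{p}{hK}},\qquad L=\frac{\nu\pi}{t},
\]
and choose the positions
\[
\Re w(b)=0,\qquad\Re w(b_l)=lL,\qquad\Re w(a_l)=lL+H_l,\qquad\Re w(a)=(p+1)L.
\]
For large $\nu$ all these zeros are visible. If $n$ is even, make the extra zero $L$-hidden. By Lemma~\ref{lem:visible}, we can apply Lemma~\ref{lem:blocks} with the blocks
\[
\{b\},\ \{b_1,a_1\},\ \dots,\ \{b_p,a_p\},\ \{a\}.
\]

By Lemma~\ref{lem:triangle}, the first and last transfer matrices are unipotent, and each contributes an off-diagonal entry of modulus $e^{-th}$ to the inequality of Lemma~\ref{lem:criterion}. The limit of $\{b_l,a_l\}$ is quadratic, with one zero on each side of the trajectory. The vertical segments of Lemma~\ref{lem:visible} show that its period is $(-1+i)H_l$. By \eqref{eqn:M} and Lemma~\ref{lem:weber}, its transfer matrix has
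\[
M_{11}=J(s_l),\qquad M_{22}=J(-s_l),\qquad s_l=(-1+i)tH_l/\pi.
\]
We have $tH_l\geq\frac15\sqrt{pK}$. So once $n$ exceeds an absolute constant, \eqref{eqn:stirling} gives
\[
\log\left|\frac{J(-s_l)}{J(s_l)}\right|=\frac{\pi}{24tH_l}+O\bigl((tH_l)^{-3}\bigr)\geq\frac1{40tK}.
\]
Since $p/(40tK)=\frac52th>2th$, Lemma~\ref{lem:criterion} applies and gives a differential with $R\geq t/2$. If $h=1$, then $\delta=1$. If $h=1/K$, then $\mu=1$. These two choices prove the proposition.
\end{proof}

\subsection{Widely separated zeros}

\begin{lemma}
\label{lem:unipotent}
Consider a product, in any order, of matrices of the forms
\[
\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix},\qquad\begin{pmatrix}1&\kappa'\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}\text{ with }|\lambda|\leq1.
\]
If $(\sum|\kappa|)(\sum|\kappa'|)<1$, then its upper left entry is nonzero.
\end{lemma}

\begin{proof}
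Apply the factors one at a time to the column $(1,0)$. Let $(A,B)$ be the current column, and let $U$ and $U'$ be the sums of the numbers $|\kappa|$ and $|\kappa'|$ used so far. We claim that $A\neq0$ and $|B/A|\leq U/(1-UU')$ at every stage. A diagonal factor does not increase $|B/A|$. A lower triangular factor increases it by at most $|\kappa|$, which preserves the claim. An upper triangular factor fixes $B$ and multiplies $A$ by a number of modulus at least $(1-U(U'+|\kappa'|))/(1-UU')>0$, which also preserves the claim.
\end{proof}

\begin{proposition}
\label{prop:wall}
Fix $n\geq2$. As $\phi$ ranges over the saddle-free differentials with $\delta=1$,
\[
\limsup_{\sys\to\infty}R(\phi)=\tfrac12\log(1/q_n).
\]
\end{proposition}

\begin{proof}
For $0<q<1$, the sequence $G_p(q)$ is positive and concave in $p$. Hence $G_p(q)G_{n+1-p}(q)$ is largest for $p=\lfloor(n+1)/2\rfloor$.

For the upper bound, take differentials $\phi_\nu$ with $\delta=1$ and $\sys\to\infty$, and let $\eta_\nu$ be an eigenvalue of $\phi_\nu$. These eigenvalues are bounded by Theorem~\ref{thm:main}. Passing to a subsequence, we may fix the triangulation and the strip, and assume that $\eta_\nu\to\eta$ and that each $r_c$ has a limit in $(0,\infty]$. We must show that $|\eta|\leq\frac12\log(1/q_n)$, so assume $\eta\neq0$.

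If $r_c$ and $r_{c'}$ stay bounded for distinct zeros $c$, $c'$, then $|x_c-x_{c'}|\geq\sys-r_c-r_{c'}\to\infty$. So along a further subsequence, Lemma~\ref{lem:blocks} applies with one zero in each block. The Jost functions of the blocks are $1$, and Lemma~\ref{lem:product} rules out $\Re\eta>0$. After conjugating, we may assume $\eta=it$ with $t>0$. We may also assume that the limits $\lambda_l$ in Lemma~\ref{lem:product} exist.

Put $q=e^{-2t}$, and let the upper tree have $p$ vertices. Each of the two trees has at most $2^g$ vertices of depth $g$, and these have $r_c\geq g+\frac12$. By Lemmas~\ref{lem:product} and~\ref{lem:triangle}, we obtain a product of the kind in Lemma~\ref{lem:unipotent} with upper left entry zero and with
\[
\sum|\kappa|\leq q^{1/2}G_p(q),\qquad\sum|\kappa'|\leq q^{1/2}G_{n+1-p}(q).
\]
Therefore $qG_p(q)G_{n+1-p}(q)\geq1$. By \eqref{eqn:qn} we get $q\geq q_n$, as required.

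For the lower bound, fix $0<t<\frac12\log(1/q_n)$, and put $q=e^{-2t}$ and $p=\lfloor(n+1)/2\rfloor$. Take all widths equal to $1$. Take upper and lower trees with $p$ and $n+1-p$ vertices, in which every level except possibly the last is full. Number the zeros $c_1,\dots,c_{n+1}$, listing the upper tree and then the lower tree, each in symmetric order. With $L=\nu\pi/t$, set
\[
\Re w(c_l)=\begin{cases}lL+\theta_l&\text{if }l\leq p,\\ \nu L+lL+\theta_l&\text{if }l>p,\end{cases}
\]
where the $\theta_l$ are real constants. For large $\nu$ all zeros are visible. Their projections to the midline move apart, so $\sys\to\infty$.

Each zero is a block. The off-diagonal entry $\kappa_l$ of its transfer matrix depends only on $t$ and $\Im w(c_l)$, and it has modulus $q^{|\Im w(c_l)|}$. By Lemma~\ref{lem:product}, along a subsequence and locally uniformly in $\Re\zeta>0$,
\[
D_\nu\Bigl(it+\frac{\zeta}{\nu L}\Bigr)\to1+e^{-2\zeta}\Bigl(\sum_{l\leq p}\kappa_le^{2it\theta_l}\Bigr)\Bigl(\sum_{l>p}\kappa_le^{-2it\theta_l}\Bigr).
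\]
Choose the $\theta_l$ so that every summand is positive. The coefficient of $e^{-2\zeta}$ is then $qG_p(q)G_{n+1-p}(q)>1$, so the limit has a zero with $\Re\zeta>0$. Hurwitz's theorem gives eigenvalues tending to $it$. Since $t$ can be taken arbitrarily close to $\frac12\log(1/q_n)$, this completes the proof.
\end{proof}

\section{Stability conditions and cluster tori}
\label{sec:stab}

It remains to translate our results. By~\cite{BS,Ikeda}, as recalled in Section~5 of~\cite{A1}, the chamber of $T$ in $\Sigma(A_n)$ is identified with the set of normalized saddle-free differentials with WKB triangulation $T$. We use the normalization $Z(S_j)=2\omega_j$ of~\cite{BS}.

By Section~3 of~\cite{A1}, a configuration of $n+3$ lines belongs to $\mathcal{X}_T$ exactly when the lines at the two ends of each arc and each side are distinct. Lemma~\ref{lem:sibuya} therefore shows that $F_\hbar(\sigma)\in\mathcal{X}_T$ if and only if $1/\hbar$ is not an eigenvalue of any strip of the corresponding differential $\phi$. In other words,
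\[
\epsilon(\sigma)=1/R(\phi).
\]

\begin{proof}[Proof of Theorems~\ref{thm:radius}, \ref{thm:wall} and~\ref{thm:sector}]
Theorem~\ref{thm:radius} now follows from Theorem~\ref{thm:main}, and Theorem~\ref{thm:sector} from Proposition~\ref{prop:sector}. Theorem~\ref{thm:wall} follows from Proposition~\ref{prop:wall} after rescaling to $\delta=1$, since $\min_j\Im Z(S_j)=2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For $k\neq j$, the path from $j$ to $k$ contains an edge adjacent to $j$, so $h_jh_{jk}\geq\mu^2$. Theorem~\ref{thm:radius} then gives $\epsilon(\sigma)\geq10^{-3}\mu/\sqrt n$.

The dual tree has valency at most three. So there are at most $2^{g+2}-4$ edges $k\neq j$ for which the path containing $j$ and $k$ has at most $g+1$ edges. Hence the $l$th smallest of the numbers $h_{jk}$ is at least $\frac12\delta\log_2(l+4)$, and
\[
\sum_{k\neq j}\frac1{h_jh_{jk}}\leq\frac2{\delta^2}\sum_{l=1}^{n-1}\frac1{\log_2(l+4)}=O\Bigl(\frac{n}{\delta^2\log n}\Bigr).
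\]
With Theorem~\ref{thm:radius}, this proves the remaining lower bound.

The upper bound in part~1 is Proposition~\ref{prop:adjacent}. For large $n$, the upper bounds in part~2 follow from Proposition~\ref{prop:ladder}. For the finitely many other values of $n$, they follow from part~1 with all widths equal, after enlarging $C$.
\end{proof}

\end{document}
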